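\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Two Fractals and a Mirror: All Hofstadter Sub-Butterflies\\
and All Integral Apollonian Gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a correspondence between the Hofstadter butterfly and the
integral Apollonian gaskets that includes every sub-butterfly and, up to
similarity, every gasket. It extends Satija's empirical mapping for the
butterflies centered at zero energy. We define a sub-butterfly topologically and
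show that the sub-butterflies are exactly labeled by the triples
$(q_L,q_R,\Delta)$ with $q_L,q_R$ positive and coprime,
$\Delta\equiv q_L+q_R \pmod 2$ and $|\Delta|<\min(q_L,q_R)$. Here $\Delta$ is the
sum of the Chern numbers of the two main wings. The Farey sum rule is a
consequence of the definition. A centered sub-butterfly is homeomorphic to the
whole graph, and an off-centered one becomes so when countably many pairs of
points are glued. Reflecting its Ford circles in a circular mirror of radius
$1/|\Delta|$ gives an integral gasket whose outer curvature is $-|\Delta|$. The
classification uses the recent proof that all gaps of Harper's equation are open
at irrational flux.
\end{abstract}

\section{Introduction}

The energies available to an electron on a square lattice, plotted against the
magnetic flux, form the Hofstadter butterfly \cite{Hof}. Each gap of this graph
carries an integer, its Chern number, which is the quantized Hall conductivity
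\cite{TKNN}. An integral Apollonian gasket is another fractal decorated with
integers: a packing of tangent circles whose curvatures are all whole numbers.

Satija \cite{S16} found a link between the two. A small butterfly centered at
$E=0$ has its edges and center at fluxes $p_L/q_L$, $p_R/q_R$ and $p_c/q_c$. The
three Ford circles at these points, together with the flux axis, are mutually
tangent and have curvatures $(q_c^2,q_R^2,q_L^2,0)$. The dual configuration
generates an integral gasket. That paper presents the link as empirical and
leaves three questions open. How do the off-centered butterflies enter? Is there
a systematic relation to the whole set of integral gaskets? Do Chern numbers
describe a geometric property of the circles?

A good deal has been learned since. Building on Wilkinson's renormalization
scheme \cite{Wil}, Satija and Wilkinson \cite{SW} obtained the Farey rule and the
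nesting laws for general sub-images by physical arguments. Satija
\cite{S21,S24,S25} labeled butterflies by the three integers that we use below,
proposed a rule of minimal asymmetry and an eight-generator tree to select them,
and represented edge butterflies by M\"obius images of Ford configurations. The
closest mathematical work is older. Lamoureux, Mingo and Pachmann \cite{LMP}
found band-by-band similarity maps of the rational-flux butterfly numerically and
proved a continuity result for them. They noticed that these maps can split the
touching bands at $E=0$, and that some of the images are ``cracked''. A recent
survey \cite{Bec} still records no complete proof that the butterfly is
self-similar.

Here we answer the three questions. Theorem~\ref{T1} gives the exact condition
under which a map of this kind produces a faithful copy of the whole graph, and
proves that there are no other copies. Theorem~\ref{T2} attaches an integral
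gasket to each copy, with a sum of Chern numbers as its outer curvature.
Theorem~\ref{T3} shows that every integral gasket arises in this way up to
similarity, and decides when no rescaling is needed. To our knowledge the sharp
condition, its converse and the last two theorems are new. The description of
tangent circles by quadratic forms and by pairs of Gaussian integers, which we
use, is due to Graham et al.\ \cite{GLMWY}, Stange \cite{St} and Kocik \cite{Ko}.

\section{Model System and Gap Labels}

The model is Harper's equation
\begin{equation}
\psi_{n+1}+\psi_{n-1}+2\cos(2\pi n\phi+k_y)\,\psi_n=E\psi_n .
\end{equation}
Let $\Sigma(\phi)$ be the union of its spectra over $k_y$, and let
$\rho(\phi,E)\in[0,1]$ be the integrated density of states averaged over $k_y$.
The butterfly is
\[
\BB=\{(\phi,E):\ 0\le\phi\le1,\ E\in\Sigma(\phi)\}.
\]
A \emph{wing} is a connected component of $([0,1]\times\mathbb R)\setminus\BB$.
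Fractions are always in lowest terms. We use the following results.

\begin{itemize}
\item[(F1)] $\Sigma(\phi)$ is continuous in the Hausdorff metric, so $\BB$ is
compact. The function $\rho$ is jointly continuous, $\Sigma(\phi)$ is the support
of $d\rho(\phi,\cdot)$, and $\rho(\phi,-E)=1-\rho(\phi,E)$ \cite{AS,AMS}.

\item[(F2)] $\Sigma(p/q)$ consists of $q$ bands, each of weight $1/q$. They are
disjoint, except that for even $q$ the two central bands touch at $E=0$
\cite{vM,CEY}. We call this point a \emph{Dirac point}.

\item[(F3)] On each wing $\rho=\sigma\phi+\tau$ with fixed integers
$\sigma,\tau$, and $\sigma$ is the Chern number. If the wing meets the line
$\phi=p/q$, then $|\sigma|<q/2$ \cite{Wan,TKNN,Str,OA}.

\item[(F4)] For irrational $\phi$, $\Sigma(\phi)$ is a Cantor set \cite{AJ}.
Every number $\sigma\phi+\tau\in(0,1)$ with $\sigma,\tau\in\Z$ is the value of
$\rho$ on an open gap \cite{DTM}.
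\end{itemize}
The second statement in (F4) is the critical case of the dry ten martini problem.
It was established in 2026 preprints of Borgnia and Faust and of Avila, You and
Zhou.

A \emph{label} is a function $\ell(\phi)=\sigma\phi+\tau$ with
$\sigma,\tau\in\Z$. It is \emph{open at $\phi$} if a wing on which $\rho=\ell$
meets the vertical line at $\phi$. The constant labels $0$ and $1$ are open
everywhere. A nonconstant label can be open only where $0<\ell(\phi)<1$, and
there
\begin{equation}\label{window}
\ell\text{ is open at }\phi\iff
\phi\text{ is irrational, or }\phi=p/q\text{ with }2|\sigma|<q .
\end{equation}
Only the last implication needs a word. Suppose $2|\sigma|<q$ and put
$r=\sigma p+\tau q$. Then $2r\ne q$, since otherwise $q$ would divide $2\sigma$.
So the $r$th gap is open. Its Chern number is congruent to $\sigma$ modulo $q$,
and hence equals $\sigma$ by (F3).

Two consequences of (F1) will be used often. First, each level set
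$\{E\in\Sigma(\phi):\rho(\phi,E)=t\}$, $0\le t\le 1$, is either one point or the
two edges of a gap. Second, if $\ell$ is open at $\phi_1$, a short horizontal
segment through its gap stays in one wing. Hence near $\phi_1$ the label stays
open, the edges of its gap move continuously, and lying above or below that gap
is a locally constant property of points of $\BB$.

\section{Butterfly Fractal}

We need a definition of a sub-butterfly that presupposes nothing about Farey
fractions. Let $I=[\phi_L,\phi_R]\subset[0,1]$ have nonempty interior $I^\circ$,
and let $\ell_-<\ell_+$ be labels that are open throughout $I^\circ$. Let
$S^\circ$ be the part of $\BB$ over $I^\circ$ that lies between their gaps, and
let $S$ be its closure. We write $S_\phi$ for the fiber of $S$ at $\phi$.

\begin{definition}
The set $S$ is a \emph{sub-butterfly} if there is a continuous surjection
\[
F:S\to\BB,\qquad F(\phi,E)=(h(\phi),F_\phi(E)),
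\]
such that $h:I\to[0,1]$ is an increasing homeomorphism, each $F_\phi$ is
nondecreasing, and each point of $\BB$ has exactly one preimage, except that a
Dirac point may have two. We call $F$ a \emph{zoom}.
\end{definition}

The exception allows for the split centers seen in the off-centered butterflies.

\begin{theorem}\label{T1}
The sub-butterflies are in one-to-one correspondence with the integer triples
$(q_L,q_R,\Delta)$ satisfying
\begin{equation}\label{adm}
q_L,q_R\ge1,\quad \gcd(q_L,q_R)=1,\quad \Delta\equiv q_L+q_R\ (\mathrm{mod}\ 2),
\quad |\Delta|<\min(q_L,q_R).
\end{equation}
The sub-butterfly of such a triple has the following properties.
\begin{itemize}
\item[(a)] Its edges are at $p_L/q_L$ and $p_R/q_R$, where $p_Rq_L-p_Lq_R=1$. Its
center $h^{-1}(1/2)$ is the Farey sum $p_c/q_c=(p_L+p_R)/(q_L+q_R)$.
\item[(b)] Its zoom is unique and satisfies
\begin{equation}\label{zoom}
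h(\phi)=\frac{q_L\phi-p_L}{(q_L-q_R)\phi+p_R-p_L},\qquad
\rho\circ F=\frac{\rho-\ell_-}{\ell_+-\ell_-}.
\end{equation}
\item[(c)] Its two main diagonal gaps have Chern numbers
$\sigma_\pm=(\Delta\pm q_c)/2$.
\item[(d)] If $\Delta=0$, it is centered at $E=0$ and $F$ is a homeomorphism. If
$\Delta\neq0$, every Dirac point has two preimages.
\end{itemize}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Frames and the Window Condition}

A \emph{frame} consists of an interval $I=[p_L/q_L,p_R/q_R]\subset[0,1]$ with
$p_Rq_L-p_Lq_R=1$, and two integers $0\le r_L<q_L$, $0\le r_R<q_R$. These
integers count the bands below the butterfly at its edges. The fractions in
$I^\circ$ are
\[
(p,q)=m(p_L,q_L)+n(p_R,q_R),\qquad m,n\ge1\text{ coprime},
\]
and the map $h$ of \eqref{zoom} sends $p/q$ to $n/(m+n)$.

A label is determined by its \emph{edge values} $j_x=\sigma p_x+\tau q_x$,
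$x=L,R$. These can be any two integers, and $\sigma=q_Lj_R-q_Rj_L$. Let $\ell_-$
have edge values $(r_L,r_R)$ and let $\ell_+$ have edge values $(r_L+1,r_R+1)$.
Their slopes are $(\Delta-N)/2$ and $(\Delta+N)/2$, where
\begin{equation}\label{Delta}
N=q_L-q_R,\qquad \Delta=q_L(2r_R+1)-q_R(2r_L+1).
\end{equation}
We call the frame \emph{admissible} if $|\Delta|<\min(q_L,q_R)$.

Admissible frames correspond bijectively to the triples \eqref{adm}. Indeed,
$(q_L,q_R)$ determines $I$. By the parity condition, \eqref{Delta} has exactly
one integer solution with $0\le r_L<q_L$. The bound $|\Delta|<q_R$ then gives
$0<q_L(2r_R+1)<2q_Lq_R$, that is, $0\le r_R<q_R$.

For a label $\ell'$ with $\ell'(0)=a$ and $\ell'(1)=b$, define its
\emph{transplant}
\[
\ell=\ell_-+(\ell_+-\ell_-)\,(\ell'\circ h).
\]
This is the label with edge values $(r_L+a,r_R+b)$. Transplanting is therefore a
bijection of labels, and the slope $\sigma$ of $\ell$ satisfies
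\begin{equation}\label{slope}
2\sigma=\Delta+(2b-1)q_L+(1-2a)q_R .
\end{equation}

\begin{lemma}\label{L1}
A frame is admissible if and only if it has the following property:
\begin{quote}
\emph{(P)} whenever $\phi\in I^\circ$ and $\ell'$ is open at $h(\phi)$, the
transplant of $\ell'$ is open at $\phi$.
\end{quote}
Moreover, in an admissible frame, at a flux with $m+n$ even, the density
$(\ell_-+\ell_+)/2$ belongs to a Dirac point if $\Delta=0$ and to an open gap if
$\Delta\ne0$.
\end{lemma}

\begin{proof}
Assume (P). The labels $\phi$ and $1-\phi$ are open at $1/3$ and $2/3$. Their
transplants have $2\sigma=\Delta\pm(q_L+q_R)$, and are open at fluxes with
denominators $2q_L+q_R$ and $q_L+2q_R$. By \eqref{window}, $|\Delta|<q_L$ and
$|\Delta|<q_R$.

Conversely, let the frame be admissible. The constants $0,1$ are transplanted to
$\ell_-,\ell_+$. Each of these is either constant or strictly between $0$ and $1$
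on $I^\circ$, and its slope satisfies
\begin{equation}\label{bdry}
2|\sigma|\le|\Delta|+|N|<\max(q_L,q_R).
\end{equation}
So both are open on $I^\circ$.

Now let $\ell'$ be nonconstant and open at $h(\phi)$. Then $0<\ell(\phi)<1$,
which settles irrational $\phi$. At a rational $\phi$ we know that
\[
0<am+bn<m+n,\qquad 2|b-a|<m+n,
\]
and we must prove $2|\sigma|<q$. The substitution
$(a,b,\Delta)\mapsto(1-a,1-b,-\Delta)$ preserves the hypotheses and reverses the
sign in \eqref{slope}, so we may assume $b>a$. Then $a\le0$ and $b\ge1$. Put
\[
s=1-2a\ge1,\qquad t=2b-1\ge1,\qquad d=m-t,\qquad e=n-s .
\]
The two hypotheses become $|em-dn|<m+n$ and $d+e>0$. If one of $d,e$ were
negative, the other would be positive, and then $|em-dn|\ge m+n$. Hence
$d,e\ge0$, and they are not both zero. Consequently
\[
2\sigma=\Delta+tq_L+sq_R>0,\qquad q-2\sigma=dq_L+eq_R-\Delta>0 .
\]
This proves (P).

Finally let $m+n$ be even, so that $m$ and $n$ are odd. The two labels with
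$(2b-1,1-2a)=\pm(m,n)$ take the value $1/2$ at $h(\phi)$. Their transplants have
$2\sigma=\Delta\pm q$. If $\Delta\ne0$, one of them is open by \eqref{window}. If
$\Delta=0$, coprimality in \eqref{Delta} forces $2r_x+1=q_x$ for $x=L,R$. Then
$\ell_-+\ell_+=1$ and $q$ is even, so we have a Dirac point.
\end{proof}

\subsection{Every Admissible Frame Holds a Butterfly}

Fix an admissible frame. By Lemma~\ref{L1} the labels $\ell_\pm$ are open on
$I^\circ$, so they define a set $S$.

\emph{The edges.} We claim that $S_{\phi_L}$ is the $(r_L+1)$th band. An interior
point of this band has $\ell_-<\rho<\ell_+$, so by (F1) it is a limit of points
of $S^\circ$. Conversely, by continuity of $\rho$, a point of $S_{\phi_L}$ lies
in the band or is the far edge of a neighboring bounded gap. Suppose there is
such a gap below the band, with label $\lambda$. The slope of $\lambda$ lies in
$(-q_L/2,q_L/2)$. The slope of $\ell_-$ is congruent to it modulo $q_L$ and
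equals $(\Delta+q_R-q_L)/2>-q_L/2$. Thus $\ell_-\ge\lambda$ on $I$. Near $\phi_L$
the set $S^\circ$ therefore lies above the gap of $\lambda$, and it cannot
accumulate at the lower edge of that gap. The other three corners are treated in
the same way, using
\[
\tfrac12(\Delta+N)<\tfrac12q_L,\qquad \tfrac12(\Delta-N)<\tfrac12q_R,\qquad
\tfrac12(\Delta+N)>-\tfrac12q_R .
\]
So each end fiber of $S$ is a single band.

\emph{The map.} The function $\nu=(\rho-\ell_-)/(\ell_+-\ell_-)$ is continuous on
$S$ and maps each fiber onto $[0,1]$. We compare the level set $\nu=t$ in
$S_\phi$ with the level set $\rho=t$ in $\Sigma(h(\phi))$.
\begin{itemize}
\item If $t\in\{0,1\}$ or $\phi$ is an end of $I$, both are single points.
\item If $\phi$ is irrational, they have the same size, by (F3), (F4) and the
bijection of labels.
\item If $\phi\in I^\circ$ is rational and $0<t<1$, both are single points unless
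$(m+n)t\in\Z$. In that case Lemma~\ref{L1} shows that both have two points when
$t\ne1/2$. When $t=1/2$, the second is a Dirac point, and the first has one or
two points according as $\Delta=0$ or $\Delta\ne0$.
\end{itemize}
Let $F$ map each level set onto its partner, preserving order. Then $F$ satisfies
\eqref{zoom} and has every property of a zoom except possibly continuity.

\emph{Continuity.} Let $\xi_k\to\xi$ in $S$, and let $\eta$ be a limit point of
$F(\xi_k)$. By \eqref{zoom}, $\eta$ has the same flux and density as $F(\xi)$. So
$\eta=F(\xi)$, unless $F(\xi)$ is an edge of a bounded gap. Suppose it is the
upper edge of a gap with label $\ell'$; the lower edge is similar. By (P), $\xi$
is the upper edge of the gap whose label is the transplant $\ell$. For large $k$,
both labels are still open at the fluxes of $\xi_k$ and $F(\xi_k)$ respectively,
and $\xi_k$ lies above the gap of $\ell$. By construction $F(\xi_k)$ then lies
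above the gap of $\ell'$. So does $\eta$, and therefore $\eta=F(\xi)$. Since
$\BB$ is compact, $F$ is continuous.

For $\Delta=0$ the map $F$ is a continuous bijection of compact sets, hence a
homeomorphism. This gives (d). Part (c) is \eqref{slope} with $(a,b)=(0,1)$ and
$(1,0)$, and the center in (a) corresponds to $m=n=1$.

\subsection{There Are No Other Butterflies}

Let $S$ be any sub-butterfly and $F$ any zoom of it. Since $S$ is compact,
$F^{-1}$ is continuous on the complement of the Dirac points. Suppose a
nonconstant label is open on an interval. The edges of its gap are not Dirac
points, so they pull back to two continuous curves in $S$. By monotonicity and
injectivity, no point of $\BB$ lies between these curves. Thus \emph{the gap
pulls back into a single wing}.

\emph{Step 1: counting bands.} Let $\phi_c=h^{-1}(1/2)$, and let $J$ be either
$(\phi_L,\phi_c)$ or $(\phi_c,\phi_R)$. By \eqref{window} the label $\phi$ is
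open on $h(J)$. Its gap pulls back into a wing, with label $\lambda$ say. For
$p/q\in J$, the integer linear forms
\[
Q(p,q)=q\,(\ell_+-\ell_-)(p/q),\qquad P(p,q)=q\,(\lambda-\ell_-)(p/q)
\]
count all the bands of $S_{p/q}$ and those below this wing.

The image of $S_{p/q}$ has finitely many components, so $h(p/q)$ is a fraction
$p'/q'$, with $q'\ge3$. By (F2), $S_{p/q}$ has $Q$ or $Q-1$ components. It is
also a copy of $\Sigma(p'/q')$ in which at most the Dirac point is split, so it
has $q'$ or $q'-1$ components. The same reasoning applies below the wing. Hence
\begin{equation}\label{count}
|Q-q'|\le1,\qquad |P-p'|\le1 .
\end{equation}
Letting $p/q$ tend to any point of $J$ with $q\to\infty$, we obtain
$h=(\lambda-\ell_-)/(\ell_+-\ell_-)$ on $J$. So $(P,Q)$ is a positive integer
multiple of $(p',q')$, and \eqref{count} gives $(P,Q)=(p',q')$.

\emph{Step 2: the Farey rule.} The matrix of the pair of forms $(P,Q)$ has
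positive determinant because $h$ increases. Suppose a prime divides this
determinant. Take Farey neighbors in $J$, with vectors $v_1,v_2$. The primitive
vectors $v_2$ and $v_1+jv_2$, $j\ge0$, give fractions in $J$ and represent every
direction modulo the prime. One of them is therefore sent to a nonprimitive
vector, contrary to Step 1. So the determinant is $1$.

The form $Q$ is the same for both choices of $J$. Since both determinants are
$1$, the two forms $P$ differ by a multiple of $Q$. Continuity of $h$ at $\phi_c$
makes this multiple zero. Thus $h$ is a single M\"obius map from $SL_2(\Z)$. It
is bounded on $I$, so its denominator is positive on all of $I$. The preimages of
the vectors $(0,1)$ and $(1,1)$ are then vectors $(p_L,q_L)$ and $(p_R,q_R)$ with
$q_L,q_R>0$ and $p_Rq_L-p_Lq_R=1$, and $Q=1$ on both. So $I$ and $\ell_\pm$ come
from a frame, and $h$ is as in \eqref{zoom}.

\emph{Step 3: the density.} At a flux with $m+n$ odd, $F_\phi$ is a homeomorphism
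from $m+n$ bands onto $m+n$ disjoint bands. It matches them in order, so
$|\rho\circ F-\nu|\le1/(m+n)$ on this fiber. By (F1), each point of $S^\circ$ is
a limit of points in such fibers with $m+n\to\infty$. Hence $\rho\circ F=\nu$ on
$S^\circ$, and by continuity on $S$. Together with monotonicity and surjectivity,
this determines $F$.

\emph{Step 4: admissibility.} Let a nonconstant label $\ell'$ be open at
$h(\phi)$, and hence near it. Its gap pulls back into one wing. By Step 3, the
label of that wing agrees with the transplant of $\ell'$ on an interval, so the
two are equal. For the constant labels, (P) holds by hypothesis. By
Lemma~\ref{L1} the frame is admissible. Since $S$ determines $I$ and $\ell_\pm$,
distinct triples give distinct sub-butterflies. This completes the proof of
Theorem~\ref{T1}.\qed

\subsection{Counting the Butterflies}

\begin{corollary}
Each band at a flux $p/q\in(0,1)$ that does not contain a Dirac point is an edge
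of exactly one sub-butterfly whose other edge has a smaller denominator. This
accounts for all sub-butterflies other than $\BB$. The number of sub-butterflies
with $q_c\le X$ is asymptotic to $X^3/(2\pi^2)$, and only $O(X^2)$ of them are
centered.
\end{corollary}

\begin{proof}
For $S\ne\BB$ we have $q_L\ne q_R$. By \eqref{bdry}, $\ell_\pm$ are the labels of
the gaps adjacent to the edge band with the larger denominator. So that band
contains no Dirac point, and it determines $N$, $\Delta$ and the triple.

Conversely, let $\sigma_1,\sigma_2$ be the Chern numbers below and above a band
without a Dirac point. Put $N=\sigma_2-\sigma_1$ and $\Delta=\sigma_1+\sigma_2$.
Then $Np\equiv1\pmod q$, and $|\Delta|+|N|<q$ by (F3). The triple
$(q,q-N,\Delta)$ if $N>0$, or $(q+N,q,\Delta)$ if $N<0$, satisfies \eqref{adm}
and has the given band as an edge.

Each coprime pair allows $\min(q_L,q_R)+O(1)$ values of $\Delta$. Coprime pairs
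have density $6/\pi^2$, and the integral of $\min(x,y)$ over the triangle
$x,y\ge0$, $x+y\le X$ is $X^3/12$.
\end{proof}

The cracked image over $[0,1/2]$ in \cite{LMP} is the borderline case
$(1,2,\pm1)$, which \eqref{adm} excludes. The three images over $[1/3,2/5]$ found
there are $(3,5,0)$ and $(3,5,\pm2)$. The last two do not occur in the
eight-generator tree of \cite{S24} when its tails are followed toward smaller
butterflies. Their only possible parents have $(q_L,q_R)=(1,2)$ or are
$(1,3,\pm2)$, and these are not in the tree.

\section{Butterfly Recursions and Scaling Exponents}

We define the \emph{axis} of a sub-butterfly to be the label
\[
y(\phi)=\ell_-(\phi)+\ell_+(\phi)-1=\Delta\phi+T ,
\]
which vanishes identically in the centered case. To each fraction we attach the
Gaussian integer
\begin{equation}\label{w}
w(p,q)=q+i(\Delta p+Tq).
\end{equation}
For $p/q\in I$, its real part is the total number of bands. Its imaginary part is
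the number of bands below the sub-butterfly minus the number above. Put
$u=w(p_L,q_L)$ and $v=w(p_R,q_R)$. Then
\[
w(p_c,q_c)=u+v,\qquad \im(\bar uv)=\Delta .
\]

Let $S'$ be a second sub-butterfly, with primed data. The interval $h^{-1}(I')$
and the transplants of $\ell'_\pm$ form a frame. Property (P) is preserved under
composition, so this frame is admissible. It holds the \emph{daughter} $S*S'$,
which sits in $S$ as $S'$ sits in $\BB$. The number of bands below its edge $x$
is $(q'_x-p'_x)r_L+p'_xr_R+r'_x$. Its Gaussian integers are therefore
\begin{equation}\label{rec}
\binom{u''}{v''}=K\binom uv+i\binom{\im u'}{\im v'},\qquad
K=\begin{pmatrix}q'_L-p'_L&p'_L\\ q'_R-p'_R&p'_R\end{pmatrix}\in SL_2(\Z).
\end{equation}
If $S'$ is centered, the last term vanishes and the daughter has the same axis as
$S$.

Consider a hierarchy $S(l+1)=S(l)*S'$ with $\operatorname{tr}K>2$. Then $K$ has
positive entries and a leading eigenvalue $\zeta>1$. The fixed point of
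\eqref{rec} is purely imaginary, so $\zeta^{-l}u(l)$ and $\zeta^{-l}v(l)$
converge to limits with positive real parts. The flux width $1/(q_Lq_R)$ thus
shrinks asymptotically by $\zeta^2$ per generation, and $\sigma_+-\sigma_-=q_c$
grows by $\zeta$. These are the exponents found in \cite{S16,SW}. The choice
$S'=(3,5,0)$ gives $\zeta=2+\sqrt3$.

\section{The Butterfly Fractal and All Integral Apollonian Gaskets}

\subsection{Ford Circles and Descartes's Theorem}

As in \cite{S16} we drop a common factor of $2$, so the curvature $\kappa$ of a
circle means the reciprocal of its \emph{diameter}. An enclosing circle has
negative curvature. Four mutually tangent circles satisfy Descartes's equation
$(\sum\kappa_j)^2=2\sum\kappa_j^2$. Their curvatures determine them, and the
gasket they generate, up to isometry. If these four curvatures are integers, so
are all the others. The gasket is \emph{primitive} if its curvatures have no
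common factor. An integral gasket is either bounded or a strip \cite{GLMWY}.

The Ford circle $C_{p/q}$ has curvature $q^2$ and touches the real axis from
above at $p/q$ \cite{Ford}. We let $C_{1/0}$ be the line $\im z=1$. These are the
circles that touch the real axis in the strip gasket $\GG_0$ with curvatures
$(0,0,1,1)$. For any basis $v_1,v_2$ of $\Z^2$, the circles of $v_1$, $v_2$ and
$v_1+v_2$ are mutually tangent.

\subsection{The Mirror and the Chern Numbers}

Let $S$ be a sub-butterfly with $\Delta\ne0$. Its axis, extended if necessary,
reaches half filling at the flux $\phi_0=-T/\Delta$. The \emph{mirror} of $S$ is
the circle of radius $1/|\Delta|$ that touches the real axis from below at
$\phi_0$. For $\Delta=0$ the mirror is the real axis itself. Let $\GG(S)$ be the
image of $\GG_0$ under inversion in the mirror.

\begin{theorem}\label{T2}
For every sub-butterfly $S$, the gasket $\GG(S)$ is integral. The image of the
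flux axis is its outer circle, of curvature $-|\Delta|$, and the image of
$C_{p/q}$ has curvature $|w(p,q)|^2+|\Delta|$. In particular, the flux axis and
the three Ford circles of $S$ become four mutually tangent circles with
\begin{equation}\label{quad}
(\kappa_c,\kappa_R,\kappa_L,\kappa_0)=
\bigl(|u+v|^2+|\Delta|,\ |v|^2+|\Delta|,\ |u|^2+|\Delta|,\ -|\Delta|\bigr).
\end{equation}
Let $\theta_x\in[0,\pi]$ be the angle along the outer circle from its highest
point to the point where circle $x$ touches it, with $\theta_x=0$ if $\Delta=0$.
Then
\begin{equation}\label{chern}
|\sigma_++\sigma_-|=-\kappa_0,\qquad
\sigma_+-\sigma_-=\sqrt{\kappa_c+\kappa_0}\,\cos(\theta_c/2).
\end{equation}
The four circles, given up to translation, determine $S$ up to the reflection
$E\mapsto-E$. If the quadruple \eqref{quad} has no common factor, the curvatures
alone do so.
\end{theorem}

\begin{proof}
For $\Delta=0$ we have $w=q$, and \eqref{quad} is the Ford quadruple
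$(q_c^2,q_R^2,q_L^2,0)$. Let $\Delta\ne0$. The mirror has center
$z_0=\phi_0-i/|\Delta|$. Inversion maps the upper half-plane onto the disk whose
diameter is the segment from $z_0$ to $\phi_0$. Hence $\kappa_0=-|\Delta|$.

The circle $C_{p/q}$ has radius $r=1/(2q^2)$ and center $z=\phi+ir$, where
$\phi=p/q$. Its image has curvature
\[
\frac{\Delta^2}{2r}\bigl(|z-z_0|^2-r^2\bigr)
=q^2\Delta^2\Bigl((\phi-\phi_0)^2+\frac1{\Delta^2}+\frac1{q^2|\Delta|}\Bigr)
=q^2\bigl(1+y(\phi)^2\bigr)+|\Delta| .
\]
This equals $|w(p,q)|^2+|\Delta|$. The line $C_{1/0}$ is at distance
$1+1/|\Delta|$ from $z_0$, so its image has curvature $\Delta^2+|\Delta|$, in
agreement with the formula. We have obtained \eqref{quad}, and hence integrality.

The image of the point $\phi$ lies on the ray from $z_0$ through $\phi$. The
inscribed angle theorem gives $\tan(\theta_x/2)=|y(p_x/q_x)|$, and so
\[
q_x=\sqrt{\kappa_x+\kappa_0}\,\cos(\theta_x/2),\qquad x=L,R,c .
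\]
With Theorem~\ref{T1}(c) this proves \eqref{chern}. It also shows that the
circles determine $(q_L,q_R,|\Delta|)$. Changing the sign of $\Delta$ is the
reflection $E\mapsto-E$.

The curvatures determine $|u|^2$, $\re(\bar uv)$ and $|\im(\bar uv)|$, and hence
$v/u$ up to conjugation. The norm of a common divisor of $u$ and $v$ divides all
four curvatures. So if these have no common factor, $u$ and $v$ are coprime, and
the pair is determined up to conjugation and a unit. The inequality
$|\im u|<\re u$ fixes the unit, and conjugation is again $E\mapsto-E$.
\end{proof}

The zero in the Ford quadruple of \cite{S16} is thus the sum of two opposite
Chern numbers. Away from $E=0$ they no longer cancel, and their sum gives the
curvature of the outer circle.

\subsection{Duality}

The duality used in \cite{S16} replaces each $\kappa_j$ by
$\frac12\sum\kappa-\kappa_j$. With $g=\re(\bar uv)$, it takes \eqref{quad} to
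\[
\bigl(-g,\ |u|^2+g,\ |v|^2+g,\ |u|^2+|v|^2+g+2|\Delta|\bigr).
\]
For $\Delta=0$ this is Satija's quadruple
$(-q_Lq_R,\,q_Lq_c,\,q_Rq_c,\,q_L^2+q_R^2+q_Lq_R)$. By Descartes's equation, the
other circle tangent to the first three has curvature $|u|^2+|v|^2+g-2|\Delta|$.
The two inscribed circles are therefore equal exactly when the butterfly is
centered, and in general their curvatures differ by $4|\sigma_++\sigma_-|$.

\subsection{Every Integral Gasket Occurs}

\begin{theorem}\label{T3}
Every integral Apollonian gasket is similar to $\GG(S)$ for infinitely many
sub-butterflies $S$. A primitive gasket with outer curvature $-n<0$ is congruent
to some $\GG(S)$ if and only if a circle of curvature $n(n+1)$ touches its outer
circle. This is always the case when $n$ is $1$ or a prime power.
\end{theorem}

The values of $w$ on $\Z^2$ form the lattice
$\Lambda(\Delta,T)=\Z(1+iT)+\Z\,i\Delta$, which depends only on $T$ modulo
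$\Delta$. Let $\Delta>0$. By Theorem~\ref{T2}, for every basis $\alpha,\beta$ of
this lattice, $\GG(S)$ contains four mutually tangent circles with curvatures
\begin{equation}\label{basis}
\bigl(-\Delta,\ |\alpha|^2+\Delta,\ |\beta|^2+\Delta,\ |\alpha+\beta|^2+\Delta\bigr).
\end{equation}

\begin{lemma}\label{L2}
Let $\Delta\ge1$, and suppose that $\Delta$ is odd or $T$ is even. Then
$\Lambda(\Delta,T)$ is the lattice of infinitely many sub-butterflies.
\end{lemma}

\begin{proof}
We may take $-\Delta\le T<0$, which preserves the hypothesis. Then
$|\Delta\phi+T|<1$ on some open subinterval of $(0,1)$. In it choose Farey
neighbors whose denominators exceed $\Delta$; they can be taken arbitrarily
large. The form $q+\Delta p+Tq$ is nonzero modulo $2$, so it is odd on exactly
two of the three fractions formed by this pair and its Farey sum. Those two are
again Farey neighbors. Call them $p_L/q_L<p_R/q_R$, and define $r_x$ by
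$2r_x+1=q_x+\Delta p_x+Tq_x$. Then $0\le r_x<q_x$. The resulting frame has axis
$\Delta\phi+T$ and is admissible, so Theorem~\ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The strip is the gasket of every centered sub-butterfly. In a bounded gasket,
take four mutually tangent circles that include the outer one, and write their
curvatures as
\begin{equation}\label{given}
(-n,\ A+n,\ C+n,\ A+C+2B+n).
\end{equation}
Here $A,C$ are positive integers and $2B\in\Z$. Descartes's equation becomes
$AC-B^2=n^2$ (cf.\ \cite{GLMWY}), so $B\in\Z$. Divide $A$ and $B+in$ by their
greatest common divisor $\delta$ in $\Z[i]$, obtaining coprime $\alpha,\beta$.
With $\mu=A/|\delta|^2$,
\begin{equation}\label{ab}
|\alpha|^2=\mu A,\qquad |\beta|^2=\mu C,\qquad \bar\alpha\beta=\mu(B+in).
\end{equation}
The lattice $\Z\alpha+\Z\beta$ has index $\mu n$ in $\Z[i]$. We now rotate and
dilate it into the form required by Lemma~\ref{L2}.

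Among the primes dividing $2\mu n$, let $a$ be the product of those that divide
both $\re\alpha$ and $\re\beta$, and let $b$ be the product of the others. Put
$\gamma=a+ib$. We claim that
\[
\re(\gamma\alpha)=a\re\alpha-b\im\alpha,\qquad
\re(\gamma\beta)=a\re\beta-b\im\beta
\]
have no common prime factor. A common factor dividing $a$ would divide both
$\alpha$ and $\beta$. One dividing $b$ would divide both $\re\alpha$ and
$\re\beta$, contrary to the choice of $b$. Modulo any other prime, the linear map
from $(a,b)$ to these two numbers is invertible, since its determinant is
$-\mu n$, and $(a,b)$ is nonzero. This proves the claim.

The lattice with basis $\gamma\alpha,\gamma\beta$ therefore contains an element
$1+iT$. Its index is $\Delta=|\gamma|^2\mu n$, so it equals $\Lambda(\Delta,T)$.
Exactly one of $a,b$ is even, so $\gamma$ has odd norm. At least one of the
coprime numbers $\alpha,\beta$ also has odd norm. The lattice thus contains an
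element of odd norm, which means that $\Delta$ is odd or $T$ is even. By
Lemma~\ref{L2} it belongs to infinitely many $S$. By \eqref{basis} and
\eqref{ab}, each of these $\GG(S)$ contains the quadruple \eqref{given}
multiplied by $|\gamma|^2\mu$. This proves the first assertion.

Now let the gasket be primitive, so that $\gcd(A,B,C,n)=1$. Since $\alpha,\beta$
are coprime, the numbers $|\alpha|^2,|\beta|^2,\bar\alpha\beta,\alpha\bar\beta$
generate the unit ideal, and \eqref{ab} gives $\mu=1$. If $n$ has at most one
prime factor, then one of the choices $\gamma=1$, $\gamma=i$ already makes
$\re(\gamma\alpha)$ and $\re(\gamma\beta)$ coprime. No rescaling occurs in this
case.

For general $n$, the stated condition is necessary because the image of $C_{1/0}$
has curvature $n^2+n$. Conversely, if such a circle touches the outer one, we may
take $A=n^2$ in \eqref{given}. Then $B^2=n^2(C-1)$, so $B=nT$ and $C=1+T^2$ for
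an integer $T$. Thus \eqref{given} is \eqref{basis} for the basis $in$, $1+iT$ of
$\Lambda(n,T)$. If $n$ were even and $T$ odd, all four curvatures would be even.
Lemma~\ref{L2} therefore applies.
\end{proof}

Rescaling is sometimes needed. In the gasket $(-6,10,15,19)$, the circles that
touch the outer one have curvatures $4j^2+9k^2+6$ with $j,k$ coprime, and $42$ is
not among them. This gasket occurs multiplied by $5$, through the basis $4+2i$,
$-3+6i$ of $\Lambda(30,8)$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
flux interval & $(q_L,q_R,\Delta)$ & $u,\ v$ &
$(\kappa_c,\kappa_R,\kappa_L,\kappa_0)$ & gasket $\GG(S)$\\
\hline
$[1/3,2/5]$ & $(3,5,0)$ & $3,\ 5$ & $(64,25,9,0)$ & $(0,0,1,1)$\\
$[1/3,1/2]$ & $(3,2,1)$ & $3-2i,\ 2-i$ & $(35,6,14,-1)$ & $(-1,2,2,3)$\\
$[1/3,2/5]$ & $(3,5,2)$ & $3+2i,\ 5+4i$ & $(102,43,15,-2)$ & $(-2,3,6,7)$\\
$[1/5,1/4]$ & $(5,4,3)$ & $5-2i,\ 4-i$ & $(93,20,32,-3)$ & $(-3,5,8,8)$\\
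$[2/5,3/7]$ & $(5,7,4)$ & $5-2i,\ 7-2i$ & $(164,57,33,-4)$ & $(-4,8,9,9)$\\
$[5/16,6/19]$ & $(16,19,15)$ & $16+11i,\ 19+14i$ & $(1865,572,392,-15)$ &
$(-15,32,32,33)$\\
\hline
\end{tabular}
\caption{Examples of \eqref{quad}. Each gasket is named by its four largest
circles. The last two are nearly $D_3$-symmetric gaskets of the kind studied in
\cite{S16}; here they belong to off-centered butterflies.}
\end{table}

\subsection{Butterfly Nesting in the Mirror}

A centered daughter keeps the axis of its parent, and hence its mirror and its
gasket. A hierarchy generated by a centered $S'$ therefore stays inside one
gasket, wherever in the spectrum it starts. For any hierarchy of Section~4,
centered or not, we have $\kappa_c=|u+v|^2+|\Delta|$ with $|\Delta|<q_c$. It
follows that
\[
\lim_{l\to\infty}\frac{\kappa_c(l+1)}{\kappa_c(l)}=\zeta^2 .
\]
The equality of curvature scaling and flux scaling, found in \cite{S16} for the
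central hierarchy with $\zeta=2+\sqrt3$, thus holds for all of them.

\section{Conclusions and Open Challenges}

The inequality $|\Delta|<\min(q_L,q_R)$ decides which regions of the Hofstadter
graph are copies of the whole. The integer $\Delta=\sigma_++\sigma_-$ also
decides whether the Dirac points of the copy are split, and it gives the outer
curvature of the associated gasket. The centered butterflies are the case of a
flat mirror and have density zero among all sub-butterflies. The off-centered
ones supply every bounded integral gasket up to similarity.

The self-similarity proved here concerns the topology of the graph and its
density of states. It gives no estimate of how a zoom distorts energy
differences, so it does not determine the energy scaling factor of \cite{S16}. We
have also not found a spectral meaning for the circles of $\GG(S)$ that do not
touch the outer one. Finally, Lemma~\ref{L1} rests on the window $|\sigma|<q/2$,
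which fails on the triangular and honeycomb lattices \cite{AKY,AEG}. Their
sub-butterflies will require a different criterion.

\end{document}
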